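\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Cls}{\mathscr{C}}
\newcommand{\op}{\mathrm{Op}}
\newcommand{\pt}{\partial_t}
\newcommand{\uU}{\underline{U}}
\newcommand{\Pext}{P_{\mathrm{ext}}}
\newcommand{\obs}[1]{|#1|_{\mathrm{obs}}}
\newcommand{\nL}[2]{\|#1\|_{L^\infty\HH^{#2}}}
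\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Short Proof of the Controllability of Three Dimensional Water Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's theorem that small periodic gravity-capillary
waves, in any dimension, can be controlled exactly and in any time by a pressure
supported in an open set satisfying the geometric control condition. One
explicit multiplier replaces the semiclassical analysis, the control is built
directly in $H^s$, and Schauder's theorem replaces the iteration. The additive
constant in the velocity potential is also controlled when its required change
is small. We show that this restriction, which the original statement omits,
cannot be avoided by small solutions.
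\end{abstract}

\maketitle

\section{Introduction}

Let $\Td=\R^d/2\pi\Z^d$, and fix a depth $0<b<\infty$ and a gravity $g\ge0$. An
irrotational ideal fluid with unit surface tension fills the region
$\{-b<y<\eta(t,x)\}$, and $\psi$ is the trace of its velocity potential on the
free surface. In the variables of Zakharov~\cite{Zakharov} and
Craig--Sulem~\cite{CS}, its motion under an exterior pressure $\Pext$ obeys
\begin{equation}\label{eq:ww}
\begin{cases}
\pt\eta=G(\eta)\psi,\\[2pt]
\pt\psi+g\eta-H(\eta)+\dfrac12|\nabla\psi|^2
-\dfrac{(\nabla\eta\cdot\nabla\psi+G(\eta)\psi)^2}{2(1+|\nabla\eta|^2)}=\Pext .
\end{cases}
\end{equation}
Here $H(\eta)=\nabla\cdot\big(\nabla\eta/\sqrt{1+|\nabla\eta|^2}\big)$ and
$G(\eta)\psi=(\partial_y\phi-\nabla\eta\cdot\nabla\phi)|_{y=\eta}$, where $\phi$
is harmonic in the fluid, $\phi|_{y=\eta}=\psi$ and $\partial_y\phi|_{y=-b}=0$.
All unknowns, data and controls are real valued.

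\begin{definition}
An open set $\omega\subset\Td$ satisfies the \emph{geometric control condition}
if it meets the half-line $\{x+t\theta:t>0\}$ for all
$(x,\theta)\in\Td\times\mathbb S^{d-1}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\ge1$, $T>0$, $s>d/2+5$, and let $\omega$ satisfy the geometric control
condition. There is $\varepsilon_0>0$ with the following property. If
$(\eta_i,\psi_i)\in H^{s+1/2}(\Td)\times H^s(\Td)$ satisfy
\[
\int_{\Td}\eta_i\dd x=0,\qquad
\|(\nabla\eta_i,\nabla\psi_i)\|_{H^{s-1/2}\times H^{s-1}}<\varepsilon_0
\qquad(i=0,1),
\]
then there is $\Pext\in C([0,T],H^s(\Td))$, supported in $\omega$ at all times,
such that:
\begin{enumerate}
\item the system \eqref{eq:ww} has a unique solution in
$C([0,T],H^{s+1/2}\times H^s)$ with initial data $(\eta_0,\psi_0)$;
\item $(\eta,\psi)|_{t=T}=(\eta_1,\psi_1+c)$ for a constant $c$, and $c=0$
whenever $|\int_{\Td}(\psi_1-\psi_0)\dd x|<\varepsilon_0$.
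\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:mean}
This is the main theorem of Zhu~\cite{Zhu}, with one difference. The statement
there asserts $c=0$ with no condition on the means of $\psi_0$ and $\psi_1$.
We do not prove that assertion, and the argument of~\cite{Zhu} does not prove it
either: for $\omega\ne\Td$, a solution for which $(\nabla\eta,\nabla\psi)$ stays
small can change the mean of $\psi$ only by a small amount (see
Appendix~\ref{app:mean}). The constant $c$ affects neither the surface nor the
velocity, so the prescribed state of the fluid is reached exactly for all the
data allowed in~\cite{Zhu}.
\end{remark}

\begin{remark}
For infinite depth, replace $\tanh(b|\xi|)$ by $1$ throughout.
\end{remark}

The case $d=1$ is due to Alazard, Baldi and Han-Kwan~\cite{ABH}. It rests on
Ingham's inequality, and has been extended to variable bottoms and constant
vorticity by Haus--Pasquali~\cite{HP} and to hydroelastic waves by
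Wan--Yang~\cite{WY}. For $d\ge2$, the only proof we know is that of~\cite{Zhu},
whose scheme was adapted to quasi-linear Schr\"odinger equations by
Iandoli--Niu~\cite{IN}. That proof symmetrizes the system, obtains observability
from semiclassical defect measures in the manner of Lebeau~\cite{Lebeau}, shows
that the $L^2$ control operator preserves $H^s$, and closes an iteration by
contraction estimates on this operator. None of these four steps is used below.

\subsection{Sources of the Argument}

We quote the paradifferential calculus, the analyticity and shape derivative of
$G(\eta)$, and the paralinearization of $G(\eta)$ by Alazard--M\'etivier~\cite{AM}
and Alazard--Burq--Zuily~\cite{ABZ}. These tools belong to the Cauchy theory and
are also the starting point of~\cite{Zhu}. No result on control is quoted.

Several ideas are borrowed. As in~\cite{ABH,Zhu}, we freeze the coefficients of
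the paralinearized system and apply the Hilbert uniqueness method of
Lions~\cite{Lions}. Low frequencies are treated by the compactness argument of
Bardos--Lebeau--Rauch~\cite{BLR}, reduced to the flat surface as in~\cite{Zhu},
and by Haraux's device for removing finitely many modes~\cite{Haraux}. Our
multiplier is an escape function in the tradition of
Morawetz--Ralston--Strauss~\cite{MRS} (see Miller~\cite{Miller} for its use in
control). It is obtained by averaging along rays, as in
Sj\"ostrand~\cite{Sjostrand}, and is a microlocal relative of the multipliers of
Alazard~\cite{Alazard}. The weight in the energy estimate comes from~\cite{ABZ}.
For semilinear waves, Schauder-type fixed points were used by
Zuazua~\cite{Zuazua}, and a splitting into low and high frequencies by
Dehman--Lebeau~\cite{DL}.

\subsection{Outline of Paper}

Section~\ref{sec:strategy} explains the method and states a short time version
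of the theorem. Section~\ref{sec:para} paralinearizes \eqref{eq:ww}.
Sections~\ref{sec:obs} and~\ref{sec:linear} prove observability and
controllability for the frozen system. Section~\ref{sec:fixed} contains the fixed
point argument, and Section~\ref{sec:end} concludes. The appendices treat the
mean of $\psi$, the symbolic calculus, and the linear Cauchy problem.

\section{Strategy of Proof and Notations}\label{sec:strategy}

\subsection{Notations}

Fix $s>d/2+5$ and $\omega$. We set
$\HH^\sigma=H^{\sigma+1/2}(\Td)\times H^\sigma(\Td)$, with norm
$\|\cdot\|_\sigma$, and write $L^p\HH^\sigma$ and $C\HH^\sigma$ for spaces of
functions of $t\in[0,T]$. The components of $W,Y,Z$ are $w_j,y_j,z_j$, and
$\ip{\cdot}{\cdot}$ is the $L^2$ pairing. Sobolev indices stay in a bounded
interval determined by $s$.

Until the end of Section~\ref{sec:fixed} we assume $T\le1$. Constants denoted by
$C$, or implied by $\lesssim$ and $O(\cdot)$, depend only on $d,s,b,g,\omega$.
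\emph{Dependence on $T$ is always displayed}, as in $C_T$.

With $U=(\eta,\psi)$, we write \eqref{eq:ww} as
\begin{equation}\label{eq:X}
\pt U=X(U)+(0,\Pext).
\end{equation}

\begin{definition}
For $0<r\le1$, let $\Cls(T,r)$ be the set of maps $U=(\eta,\psi):[0,T]\to\HH^s$
such that, for all $t,t'$,
\[
\int_{\Td}\eta(t)\dd x=0,\qquad \|U(t)\|_s\le r,\qquad
\|U(t)-U(t')\|_{s-3/2}\le r^{1/2}|t-t'|.
\]
\end{definition}

By the Arzel\`a--Ascoli theorem, $\Cls(T,r)$ is a compact convex subset of
$C\HH^{s-3/2}$.

\subsection{Reduction to Short Time}

Theorem~\ref{thm:main} will follow from the next statement.

\begin{theorem}\label{thm:short}
There is $T_0\in\,]0,1]$ such that the following holds for $T\le T_0$ and for $r$
small enough, depending on $T$. If $U_i=(\eta_i,\psi_i)$ satisfy $\int\eta_i=0$
and $\|U_i\|_s\le r^2$ for $i=0,1$, then \eqref{eq:X} has a solution
$U\in\Cls(T,r)\cap C\HH^s$ with $U(0)=U_0$ and $U(T)=U_1$, for some
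$\Pext\in C([0,T],H^s)$ with compact support in $]0,T[\,\times\omega$.
\end{theorem}

\subsection{Main Steps}

Along a given path $\uU\in\Cls(T,r)$ we replace \eqref{eq:X} by a linear system
$(\pt+\A)W=f+(0,\Pext)$, where $\A$ has order $3/2$ and is exactly Hamiltonian.
The dual system is then $(\pt+\A)Z=0$ in $\HH^{-s-1/2}$. We observe it in that
space, so the control lies in $H^s$ from the outset.

To do so we differentiate in time one quadratic form $\ip{Kz_1}{z_2}$. This form
is weaker than the energy by half a derivative, but its time derivative is as
strong as the energy. The perturbation $\A-\A(0)$ contributes only $O(r)$ times
the energy, so $K$ can be designed for the flat surface.

The source $f$ is superlinear in $r$ in a weak norm, but in $\HH^s$ the known
estimates give only $O(r)$. This suffices, because at high frequencies the cost
of control in $L^2_t$ is $O(T^{-1/2})$, so that $f$ contributes only $O(Tr)$ to
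the trajectory. For small $T$ the controlled trajectory therefore lies again in
$\Cls(T,r)$, and Schauder's theorem applies.

\section{Paralinearization}\label{sec:para}

The paradifferential operators $T_p$, their symmetric version
$\op(p)=\frac12(T_p+T_{\bar p}^*)$, and the classes $\Gamma^m_\rho$ are described
in Appendix~\ref{app:calculus}.

\subsection{Dirichlet--Neumann Operator}

Set $n=1+|\nabla\eta|^2$ and
\begin{gather*}
B=\frac{\nabla\eta\cdot\nabla\psi+G(\eta)\psi}{n},\qquad
V=\nabla\psi-B\nabla\eta,\qquad
\lambda^{(1)}=\sqrt{n|\xi|^2-(\nabla\eta\cdot\xi)^2},\\
\lambda^{(0)}=\frac{n}{2\lambda^{(1)}}
\big\{\nabla\cdot(\alpha\nabla\eta)+i\partial_\xi\lambda^{(1)}\cdot\nabla\alpha\big\},
\qquad \alpha=\frac{\lambda^{(1)}+i\nabla\eta\cdot\xi}{n}.
\end{gather*}
Recall that $G(0)=|D|\tanh(b|D|)$, $G(\eta)1=0$ and $\int G(\eta)\psi=0$. We quote
two results. Their sources are written on $\R^d$; the proofs are the same on
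$\Td$, where they are also used in~\cite{ABH,HP,Zhu}.

\begin{proposition}[{\cite[Theorems 3.21 and A.11]{Lannes}}]\label{prop:analytic}
For $\sigma>d/2+1$, the map $\eta\mapsto G(\eta)\in\mathcal L(H^\sigma,H^{\sigma-1})$
is analytic near $0$ in $H^\sigma$. The derivative of $\eta\mapsto G(\eta)\psi$ in
the direction $h$ is $-G(\eta)(Bh)-\nabla\cdot(Vh)$.
\end{proposition}

\begin{proposition}[{\cite[Proposition 3.14]{ABZ}}]\label{prop:ABZ}
Let $\sigma>d/2+2$, $\|\eta\|_{H^{\sigma+1/2}}\le1$, $\eta\ge-b/2$ and
$\psi\in H^\sigma$. Then
\[
\big\|G(\eta)\psi-T_{\lambda^{(1)}+\lambda^{(0)}}(\psi-T_B\eta)+T_V\cdot\nabla\eta
\big\|_{H^{\sigma+1/2}}\lesssim\|\nabla\psi\|_{H^{\sigma-1}}.
\]
\end{proposition}

By Proposition~\ref{prop:analytic}, for $\sigma=s$ and $\sigma=s-3/2$, the maps
\begin{equation}\label{eq:smooth}
X:\HH^\sigma\to\HH^{\sigma-3/2},\qquad B,V:\HH^\sigma\to H^{\sigma-1}
\end{equation}
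vanish at $0$ and have bounded first and second derivatives near $0$.

\subsection{Frozen Operator}

Let $M$ be the Jacobian matrix of $p\mapsto p/\sqrt{1+|p|^2}$ at $p=\nabla\eta$.
Define real symbols
\[
\lambda=\lambda^{(1)}+\Re\lambda^{(0)}+|\xi|(\tanh(b|\xi|)-1),\qquad
\ell=M\xi\cdot\xi+g,\qquad v=V\cdot\xi .
\]
The first two are even in $\xi$. At $U=0$ they equal
$\lambda_0=|\xi|\tanh(b|\xi|)$ and $\ell_0=|\xi|^2+g$. Put
\[
\A(U)=\begin{pmatrix}\op(iv)&-\op(\lambda)\\ \op(\ell)&\op(iv)\end{pmatrix},
\qquad
S(U)=\begin{pmatrix}1&0\\-T_B&1\end{pmatrix}.
\]
Thus $S(U)U=(\eta,\psi-T_B\eta)$ is Alinhac's good unknown. The operators
$\op(\lambda)$ and $\op(\ell)$ are symmetric and $\op(iv)$ is skew-symmetric. All
three preserve real functions, kill constants, and have range of mean zero.

We have $H^{s-1}\subset W^{4,\infty}$ and $H^{s-5/2}\subset W^{2,\infty}$. Hence,
near $0$, the map $U\mapsto(\lambda,\ell,v)$ is Lipschitz from $\HH^{s-3/2}$ to
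$\Gamma^1_2\times\Gamma^2_2\times\Gamma^1_2$, for each seminorm. In particular
\begin{equation}\label{eq:lip}
\|\A(U)-\A(U')\|_{\mathcal L(\HH^\sigma,\HH^{\sigma-3/2})}
+\|S(U)-S(U')\|_{\mathcal L(\HH^\sigma)}\lesssim\|U-U'\|_{s-3/2}.
\end{equation}

\begin{lemma}\label{lem:compare}
Uniformly for small $U\in\HH^s$, the operator
$\op(\lambda)-T_{\lambda^{(1)}+\lambda^{(0)}}$ has order $-1$, and the operators
$\op(\ell)+\nabla\cdot T_M\nabla$ and $\op(iv)-T_V\cdot\nabla$ have order $0$.
\end{lemma}

\begin{proof}
From $\lambda^{(1)}\partial_\xi\lambda^{(1)}=n\xi-(\nabla\eta\cdot\xi)\nabla\eta$
we get
\[
\Im\lambda^{(0)}=\frac{n}{2\lambda^{(1)}}\Big\{
\nabla\cdot\Big(\xi-\frac{\lambda^{(1)}}{n}\partial_\xi\lambda^{(1)}\Big)
+\partial_\xi\lambda^{(1)}\cdot\nabla\frac{\lambda^{(1)}}{n}\Big\}
=-\tfrac12\partial_x\cdot\partial_\xi\lambda^{(1)}.
\]
Also $-\nabla\cdot T_M\nabla=T_{p-\frac i2\partial_x\cdot\partial_\xi p}$ for
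$p=M\xi\cdot\xi$, and $T_V\cdot\nabla=T_{iv}$. Apply \eqref{eq:op1} and
\eqref{eq:op2}.
\end{proof}

\begin{proposition}\label{prop:R}
Let $R(U)=S(U)X(U)+\A(U)S(U)U$. For small $U\in\HH^s$ with $\int\eta=0$, the first
component of $R(U)$ has mean zero, and
\[
\|R(U)\|_s\lesssim\|U\|_s,\qquad \|R(U)\|_{s-3/2}\lesssim\|U\|_s^2 .
\]
\end{proposition}

\begin{proof}
Let $w=\psi-T_B\eta$. The first component is
$G(\eta)\psi+\op(iv)\eta-\op(\lambda)w$. It has mean zero, and is $O(\|U\|_s)$ in
$H^{s+1/2}$ by Proposition~\ref{prop:ABZ} and Lemma~\ref{lem:compare}.

The second component of $X$ is
$X_2=-g\eta+H(\eta)-\NN(\nabla\eta,\nabla\psi,G(\eta)\psi)$, where
$\NN(p,q,\zeta)=\frac12|q|^2-\frac12(p\cdot q+\zeta)^2/(1+|p|^2)$. At the point
$(\nabla\eta,\nabla\psi,G(\eta)\psi)$,
\begin{equation}\label{eq:dN}
\partial_p\NN=-BV,\qquad\partial_q\NN=V,\qquad\partial_\zeta\NN=-B .
\end{equation}
Bony's formula \eqref{eq:bony} gives, modulo terms that are $O(\|U\|_s)$ in $H^s$,
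\[
X_2-T_BG(\eta)\psi\equiv\nabla\cdot T_M\nabla\eta-T_V\cdot\nabla\psi
+T_{BV}\cdot\nabla\eta\equiv\nabla\cdot T_M\nabla\eta-T_V\cdot\nabla w,
\]
because $T_V\cdot\nabla T_B-T_{BV}\cdot\nabla$ has order $0$. With
Lemma~\ref{lem:compare} this proves the first estimate. For the second, write
\[
R(U)=(S-1)X(U)+\big(X(U)+\A(0)U\big)+(\A-\A(0))U+\A(S-1)U .
\]
Since $\int\eta=0$, we have $\mathrm dX(0)U=-\A(0)U$. Each term is therefore
$O(\|U\|_s^2)$ in $\HH^{s-3/2}$, by \eqref{eq:smooth} and \eqref{eq:lip}.
\end{proof}

\section{Observability}\label{sec:obs}

Let $\uU\in\Cls(T,r)$, $\A=\A(\uU(t))$ and $\mu=-s-1/2$, so that
$\HH^\mu=H^{-s}\times H^{-s-1/2}$. For small $r$, the Cauchy problem for $\pt+\A$
is well posed, with the energy estimate of Proposition~\ref{prop:cauchy}.

By the geometric control condition and the compactness of
$\Td\times\mathbb S^{d-1}$, there are $L>0$ and a real
$\varphi\in C_c^\infty(\omega)$ such that
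\begin{equation}\label{eq:gcc}
\Lambda(x,\theta):=\int_{-L}^L\varphi(x+t\theta)^2\dd t\ge2
\qquad\text{for all }(x,\theta)\in\Td\times\mathbb S^{d-1}.
\end{equation}
Fix $\chi\in C_c^\infty(]0,1[)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/4,3/4]$.
Set $\chi_T=\chi(\cdot/T)$, $I=[T/4,3T/4]$ and
\[
\obs{Z}^2=\int_0^T\chi_T^2\,\|\varphi z_1\|_{H^{-s}}^2\dd t .
\]

\subsection{Multiplier and Weak Observability}

\begin{proposition}\label{prop:weak}
Let $r$ be small. If $Z\in C\HH^\mu$ and $F=(\pt+\A)Z\in L^\infty\HH^\mu$, then
\begin{equation}\label{eq:weak}
\nL{Z}{\mu}\le CT^{-1/2}\obs{Z}+C_T\big(\nL{Z}{\mu-1/2}+\nL{F}{\mu}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $h(x,\theta)=\int_0^L(L-t)\varphi(x+t\theta)^2\dd t$. Integration by parts
gives
\[
\theta\cdot\nabla_xh(x,\theta)=\int_0^L\varphi(x+t\theta)^2\dd t-L\varphi(x)^2 .
\]
With $\theta=\xi/|\xi|$ and $\kappa=\Lambda-2L\varphi^2$, define
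\[
a=|\xi|^{2\mu}\big(h(x,-\theta)-h(x,\theta)\big),\qquad
c=|\xi|^{2\mu-1}\big(1-\tfrac12\kappa\big),\qquad K=\op(ia+c).
\]
As $a$ is odd and $c$ is even in $\xi$, the operator $K$ preserves real
functions. It has order $2\mu$, and
$-\theta\cdot\nabla_xa=\kappa|\xi|^{2\mu}$. Consequently
\begin{equation}\label{eq:brackets}
\tfrac12\{a,|\xi|\}+c|\xi|=|\xi|^{2\mu},\qquad
\tfrac12\{a,|\xi|^2\}-c|\xi|^2=\big(\tfrac32\kappa-1\big)|\xi|^{2\mu+1}.
\end{equation}

By approximating $Z(0)$ and $F$, we may assume $Z\in C\HH^{\mu+3/2}$. The
quantity $Q=\ip{Kz_1}{z_2}$ satisfies $|Q|\lesssim\|Z\|_\mu\|Z\|_{\mu-1/2}$ and
\begin{align*}
\frac{\mathrm dQ}{\mathrm dt}
&=\ip{K\op(\lambda)z_2}{z_2}-\ip{\op(\ell)Kz_1}{z_1}\\
&\qquad+\ip{[\op(iv),K]z_1}{z_2}+\ip{KF_1}{z_2}+\ip{Kz_1}{F_2}.
\end{align*}
Call a term an \emph{error} if it is
$O\big(\|Z\|_\mu(r\|Z\|_\mu+\|Z\|_{\mu-1/2}+\|F\|_\mu)\big)$. The last three terms
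are errors, since the commutator has order $2\mu$. In the first two we use
\eqref{eq:op2}. Only the real part of a symbol contributes to its quadratic form,
so up to errors they equal
\[
\big\langle\op\big(\tfrac12\{a,\lambda\}+c\lambda\big)z_2,z_2\big\rangle
+\big\langle\op\big(\tfrac12\{a,\ell\}-c\ell\big)z_1,z_1\big\rangle .
\]
Replacing $\lambda$ by $|\xi|$ and $\ell$ by $|\xi|^2$ costs another error, and
produces the symbols \eqref{eq:brackets}. By \eqref{eq:gcc},
\[
\tfrac32\kappa-1=1+e^2-3L\varphi^2,\qquad\text{where }
e=\big(\tfrac32\Lambda-2\big)^{1/2}\ge1\text{ is smooth}.
\]
Using \eqref{eq:op1} and $\mu+1/2=-s$, we obtain
\[
\frac{\mathrm dQ}{\mathrm dt}=\|Z\|_\mu^2+\|\op(e|\xi|^{-s})z_1\|_{L^2}^2
-3L\|\varphi z_1\|_{H^{-s}}^2+\text{errors}.
\]
Integrate over $I$. For small $r$,
\[
\int_I\|Z\|_\mu^2\dd t\lesssim\obs{Z}^2
+\nL{Z}{\mu}\big(\nL{Z}{\mu-1/2}+\nL{F}{\mu}\big).
\]
The energy estimate, averaged over the initial time in $I$, gives
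\[
\nL{Z}{\mu}^2\lesssim T^{-1}\int_I\|Z\|_\mu^2\dd t+\nL{F}{\mu}^2 .
\]
Young's inequality now yields \eqref{eq:weak}.
\end{proof}

\subsection{Unique Continuation and Strong Observability}

Let $\mathscr S$ be the space of $Z\in C\HH^\mu$ with $(\pt+\A)Z=0$ and
$\int z_2=0$. The last condition is preserved by the flow.

\begin{lemma}\label{lem:uc}
Let $\uU=0$. If $Z\in\mathscr S$ and $\varphi z_1=0$ for $t\in I$, then $Z=0$.
\end{lemma}

\begin{proof}
The solution extends to $t\in\R$. Its $j$-th Fourier coefficient is a combination
of $e^{\pm i\nu_jt}$, where $\nu_0=0$ and $\nu_j^2=\lambda_0(j)\ell_0(j)$ is
strictly increasing in $|j|$. Let $\tilde Z$ be the convolution of $Z$ in time
with a mollifier supported in $[-T/8,T/8]$. It is a solution, smooth in $(t,x)$,
and $\varphi\tilde z_1=0$ on $J=[3T/8,5T/8]$. The same is true of
\[
Y=\prod_{|k|\le N}(\pt^2+\nu_k^2)\,\tilde Z .
\]
This product multiplies the $j$-th mode by a number which vanishes exactly when
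$|j|\le N$. Hence \eqref{eq:weak}, applied on $J$, gives
$\sup_J\|Y\|_\mu\le C_TN^{-1/2}\sup_J\|Y\|_\mu$. For large $N$ we get $Y=0$, so
$\tilde Z$ has finitely many modes. Then $\tilde z_1$ is analytic in $(t,x)$ and
vanishes on an open set, so it is zero. Removing the mollifier, $z_1=0$. Finally
$G(0)z_2=\pt z_1=0$ and $\int z_2=0$ give $z_2=0$.
\end{proof}

Fix an even $\beta\in C_c^\infty(\R^d)$ with $0\le\beta\le1$ and $\beta=1$ on the
unit ball, and let $\Pi_N=1-\beta(D/N)$.

\begin{proposition}\label{prop:obs}
For each $T\le1$ there are $r_T>0$ and $N=N(T)$ such that, for $r\le r_T$,
$\uU\in\Cls(T,r)$ and $Z\in\mathscr S$,
\begin{equation}\label{eq:obs}
\nL{Z}{\mu}\le C_T\obs{Z},\qquad \nL{\Pi_NZ}{\mu}\le CT^{-1/2}\obs{Z}.
\end{equation}
\end{proposition}

\begin{proof}
If the first estimate fails, there are $r_k\to0$, $\uU_k\in\Cls(T,r_k)$ and
corresponding solutions $Z_k$ with $\nL{Z_k}{\mu}=1$ and $\obs{Z_k}\to0$. As
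$\pt Z_k$ is bounded in $L^\infty\HH^{\mu-3/2}$, a subsequence converges in
$C\HH^{\mu-1/2}$ to some $Z\in L^\infty\HH^\mu$. By \eqref{eq:lip}, $Z$ solves the
system with $\uU=0$. Moreover $\int z_2=0$, $\varphi z_1=0$ on $I$, and $Z\ne0$ by
\eqref{eq:weak}. This contradicts Lemma~\ref{lem:uc}.

For the second estimate, apply \eqref{eq:weak} to $\Pi_NZ$. Since $\A(0)$ commutes
with $\Pi_N$,
\[
(\pt+\A)\Pi_NZ=[\beta(D/N),\A-\A(0)]Z,
\]
whose norm in $\HH^\mu$ is at most $C_Nr\|Z\|_\mu$ by \eqref{eq:lip}. Also
$\|\Pi_NZ\|_{\mu-1/2}\le N^{-1/2}\|Z\|_\mu$, and $[\varphi,\Pi_N]=O(N^{-1})$ on
$H^{-s}$. Therefore
\[
\nL{\Pi_NZ}{\mu}\le CT^{-1/2}\obs{Z}+\big(C_TN^{-1/2}+C_{T,N}\,r\big)\nL{Z}{\mu}.
\]
By the first estimate, the last term is at most $\obs{Z}$ if we take $N$ large and
then $r_T$ small.
\end{proof}

\section{$H^s$ Linear Control}\label{sec:linear}

\begin{proposition}\label{prop:control}
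Let $r\le r_T$ and $\uU\in\Cls(T,r)$. Let $W_0,W_1\in\HH^s$ and
$f\in L^\infty\HH^s$ have first components of mean zero. There is a unique pair
$(W,Y)\in C\HH^s\times\mathscr S$ such that
\begin{equation}\label{eq:hum}
\begin{gathered}
(\pt+\A)W=f+(0,P),\qquad P=\chi_T^2\,\varphi\,\langle D\rangle^{-2s}(\varphi y_1),\\
W(0)=W_0,\qquad W(T)=W_1 .
\end{gathered}
\end{equation}
Moreover $P\in C([0,T],H^s)$ and, with
$\delta=\|W_0\|_s+\|W_1\|_s+\nL{f}{s-3/2}$,
\begin{align}
\nL{W}{s}&\le CT\nL{f}{s}+C_T\delta,\label{eq:W}\\
\nL{Y}{\mu}+\|P\|_{L^\infty H^s}&\le C_T\big(\nL{f}{s}+\delta\big).\label{eq:Y}
\end{align}
\end{proposition}

\begin{proof}
The form $\varpi(W,Z)=\ip{w_2}{z_1}-\ip{w_1}{z_2}$ puts $\HH^s$ and $\HH^\mu$ in
duality. By the symmetries of the entries of $\A$,
\begin{equation}\label{eq:symp}
\varpi(\A W,Z)+\varpi(W,\A Z)=0
\end{equation}
for smooth $W,Z$. By \eqref{eq:obs}, $\mathscr S$ is a Hilbert space for the norm
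$\obs{\cdot}$.

Given $Y\in\mathscr S$, define $P\in C([0,T],H^s)$ by \eqref{eq:hum}, and let
$W\in C\HH^s$ solve the equation with $W(0)=W_0$. For $Z\in\mathscr S$ we have
$\int_0^T\ip{P}{z_1}\dd t=(Y,Z)_{\mathrm{obs}}$. So \eqref{eq:symp} and a density
argument give
\[
\varpi(W(T),Z(T))=\varpi(W_0,Z(0))+\int_0^T\varpi(f,Z)\dd t+(Y,Z)_{\mathrm{obs}}.
\]
Here $Z(T)$ is any element of $\HH^\mu$ with $\int z_2=0$, and the first
components of $W(T)$ and $W_1$ have mean zero. Hence $W(T)=W_1$ if and only if
\begin{equation}\label{eq:riesz}
(Y,Z)_{\mathrm{obs}}=\varpi(W_1,Z(T))-\varpi(W_0,Z(0))-\int_0^T\varpi(f,Z)\dd t
\quad\text{for all }Z\in\mathscr S .
\end{equation}
Split $\varpi(f,Z)=\varpi(f,\Pi_NZ)+\varpi(\beta(D/N)f,Z)$, and note that
$\|\beta(D/N)f\|_s\le C_T\|f\|_{s-3/2}$. By the two estimates \eqref{eq:obs}, the
right side of \eqref{eq:riesz} is a linear form on $\mathscr S$ of norm at most
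$CT^{1/2}\nL{f}{s}+C_T\delta$. Riesz's theorem gives a unique $Y$, and $\obs{Y}$
obeys the same bound. Now \eqref{eq:Y} follows from \eqref{eq:obs}, and
\eqref{eq:W} follows from the energy estimate and
$\|P\|_{L^1H^s}\lesssim T^{1/2}\obs{Y}$.
\end{proof}

\section{Fixed Point}\label{sec:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
For $\uU=(\underline\eta,\underline\psi)\in\Cls(T,r)$, write $S(t)=S(\uU(t))$ and
$B=B(\uU)$. Set
\[
f=R(\uU)-(0,T_{\pt B}\,\underline\eta),\qquad W_0=S(0)U_0,\qquad W_1=S(T)U_1 .
\]
By the definition of $R$,
\begin{equation}\label{eq:identity}
(\pt+\A)(S\uU)-f=S\big(\pt\uU-X(\uU)\big).
\end{equation}
By \eqref{eq:smooth}, $\|\pt B\|_{L^\infty H^{s-5/2}}\lesssim r^{1/2}$. With
Proposition~\ref{prop:R} this gives $\nL{f}{s}\lesssim r$ and
$\delta\lesssim r^{3/2}$. Let $(W,Y)$ be given by Proposition~\ref{prop:control},
and define
\[
\Phi(\uU)=S^{-1}W=(w_1,\,w_2+T_Bw_1).
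\]

\emph{Invariance.} The function $w_1$ has mean zero. By \eqref{eq:W}, \eqref{eq:Y}
and the equation for $W$,
\[
\nL{\Phi(\uU)}{s}\le C_1Tr+C_Tr^{3/2},\qquad \nL{\pt\Phi(\uU)}{s-3/2}\le C_Tr,
\]
where $C_1$ does not depend on $T$. Take $T_0=\min(1,1/(2C_1))$. For $T\le T_0$
and $r$ small, $\Phi$ maps $\Cls(T,r)$ into itself.

\emph{Continuity.} Let $\uU_k\to\uU$ in $\Cls(T,r)$, for the topology of
$C\HH^{s-3/2}$. By \eqref{eq:lip}, $\A(\uU_k)$ and $S(\uU_k)$ converge in operator
norm, uniformly in time. With \eqref{eq:smooth} this gives $R(\uU_k)\to R(\uU)$ in
$C\HH^{s-3}$. Moreover $\pt B(\uU_k)\to\pt B(\uU)$ weakly-$*$ in
$L^\infty([0,T]\times\Td)$, and $\underline\eta_k\to\underline\eta$ in
$C([0,T],H^{s-1})$. So $f_k\to f$ in the sense of distributions.

The pairs $(W_k,Y_k)$ are bounded in $L^\infty(\HH^s\times\HH^\mu)$, and their time
derivatives are bounded in $L^\infty(\HH^{s-3/2}\times\HH^{\mu-3/2})$. They are
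thus relatively compact in $C(\HH^{s-3/2}\times\HH^{\mu-3/2})$. Every limit point
lies in $L^\infty(\HH^s\times\HH^\mu)$ and satisfies the equations and boundary
conditions associated with $\uU$. By Proposition~\ref{prop:cauchy} it lies in
$C\HH^s\times\mathscr S$, so it equals $(W,Y)$ by the uniqueness in
Proposition~\ref{prop:control}. Hence $\Phi(\uU_k)\to\Phi(\uU)$ in $C\HH^{s-3/2}$.

\emph{Conclusion.} By Schauder's theorem, $\Phi$ has a fixed point $U$. Then
$U=S^{-1}W$ belongs to $C\HH^s$, with $U(0)=U_0$ and $U(T)=U_1$. Since $W=SU$,
\eqref{eq:hum} and \eqref{eq:identity} give $\pt U-X(U)=S^{-1}(0,P)=(0,P)$. Take
$\Pext=P$.
\end{proof}

\section{Theorem~\ref{thm:short} Implies Theorem~\ref{thm:main}}\label{sec:end}

\subsection{Existence}

Let $T>0$ be arbitrary, $\tau=\min(T_0,T/2)$, and let $r$ be as in
Theorem~\ref{thm:short} for the time $\tau$. Let $m_i$ be the mean of $\psi_i$.
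Put $c=0$ if $|\int(\psi_1-\psi_0)|<\varepsilon_0$, and $c=m_0-m_1$ otherwise. The
states
\[
U_0=(\eta_0,\psi_0-m_0),\qquad U_1=(\eta_1,\psi_1+c-m_0)
\]
satisfy $\|U_i\|_s\lesssim\varepsilon_0$, so $\|U_i\|_s\le r^2$ for small
$\varepsilon_0$. Steer $U_0$ to $0$ on $[0,\tau]$, remain at $0$ with no pressure,
and steer $0$ to $U_1$ on $[T-\tau,T]$. The pressure vanishes near the junctions,
so it is continuous. Call this solution $U$. Since \eqref{eq:ww} is invariant
under adding a constant to $\psi$, the required solution is $U+(0,m_0)$.

\subsection{Uniqueness}

Let $U'\in C\HH^s$ solve \eqref{eq:X} with the same pressure, and suppose that
$U'(t_0)=U(t_0)$. It suffices to show that $U'=U$ on a short interval starting at
$t_0$, on which $U'$ is small in $\HH^s$. Let $\sigma=s-3>d/2+2$, write
$U'-U=(\dot\eta,\dot\psi)$, and set $Z=(\dot\eta,\dot\psi-B\dot\eta)$, where
$B,V,M$ are computed at $U=(\eta,\psi)$. Then $\|Z\|_\sigma\simeq\|U'-U\|_\sigma$.
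By \eqref{eq:smooth} and interpolation,
\[
\|X(U')-X(U)-\mathrm dX(U)(U'-U)\|_\sigma\lesssim\|U'-U\|_{s-3/2}^2
\lesssim\|Z\|_\sigma .
\]
We compute $\mathrm dX(U)$ with Proposition~\ref{prop:analytic} and \eqref{eq:dN}.
Modulo terms that are $O(\|Z\|_\sigma)$ in $\HH^\sigma$,
\begin{align*}
\pt z_1&\equiv G(\eta)z_2-V\cdot\nabla z_1-(\nabla\cdot V)z_1,\\
\pt z_2&\equiv\nabla\cdot(M\nabla z_1)-V\cdot\nabla z_2-(g+\pt B+V\cdot\nabla B)z_1 .
\end{align*}
The last term on each line is itself of this size, as its coefficient is bounded
in $H^{s-5/2}$. By \eqref{eq:product}, we may replace $V$ and $M$ by $T_V$ and
$T_M$ in the other terms. We may also replace $G(\eta)z_2$ by
$T_{\lambda^{(1)}+\lambda^{(0)}}z_2$. Indeed, apply Proposition~\ref{prop:ABZ} to
$(\eta,z_2)$: the functions $B,V$ of this pair are $O(\|z_2\|_{H^\sigma})$ in
$L^\infty$, and $\eta$ is bounded in $H^{\sigma+3/2}$. By Lemma~\ref{lem:compare},
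$\|(\pt+\A(U))Z\|_\sigma\lesssim\|Z\|_\sigma$. Proposition~\ref{prop:cauchy} and
Gronwall's lemma give $Z=0$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\appendix

\section{Mean Value of the Potential}\label{app:mean}

If $\omega=\Td$, the constant $c$ in Theorem~\ref{thm:main} is removed by adding
$-c/T$ to the pressure. Otherwise there is the following obstruction.

\begin{proposition}
Suppose $\omega\ne\Td$. Let $(\eta,\psi)\in C\HH^s$ solve \eqref{eq:ww} with
$\int\eta=0$ and a pressure supported in $\omega$. If
$\varepsilon=\sup_t\|(\nabla\eta,\nabla\psi)\|_{H^{s-1/2}\times H^{s-1}}$ is small,
then
\[
\Big|\int_{\Td}\big(\psi(T)-\psi(0)\big)\dd x\Big|\lesssim(1+T)\,\varepsilon .
\]
\end{proposition}

\begin{proof}
At a point $x_0\notin\omega$ the pressure vanishes, so
$|\pt\psi(t,x_0)|\lesssim\varepsilon$ by \eqref{eq:smooth}. At each time,
$\psi(t,x_0)$ differs from the mean of $\psi(t)$ by $O(\varepsilon)$.
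\end{proof}

The solutions constructed in~\cite{Zhu} have $\varepsilon=O(\varepsilon_0)$, so
they cannot join potentials with arbitrary means. In \cite[Section~7]{Zhu} the
mean is adjusted by adding a multiple of the cutoff function of $\omega$ to the
pressure. The nonzero Fourier modes of this term also act on $(\eta,\nabla\psi)$,
and this effect is not taken into account there. Whether arbitrary means can be
joined is a question about large solutions, which we leave open.

\section{Paradifferential Calculus}\label{app:calculus}

For $\rho\in\{0,1,2\}$, the class $\Gamma^m_\rho$ consists of the symbols with
$\|\partial_\xi^\gamma p(\cdot,\xi)\|_{W^{\rho,\infty}}\le C_\gamma|\xi|^{m-|\gamma|}$
for $|\xi|\ge1/2$ and all $\gamma$. Let $\vartheta(\zeta,\xi)$ be even, homogeneous
of degree $0$, smooth away from the origin, equal to $1$ for
$|\zeta|\le\epsilon|\xi|$ and to $0$ for $|\zeta|\ge2\epsilon|\xi|$, with $\epsilon$
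small. Define
\[
\widehat{T_pu}(k)=(2\pi)^{-d}\sum_{j\in\Z^d\setminus0}
\vartheta(k-j,j)\,\hat p(k-j,j)\,\hat u(j).
\]
Both $T_p$ and $T_p^*$ kill constants and have range of mean zero. They preserve
real functions if $p(x,-\xi)=\overline{p(x,\xi)}$. An operator has \emph{order}
$m$ if it maps $H^\sigma$ to $H^{\sigma-m}$ for all $\sigma$. We write $\equiv_m$
for equality modulo an operator of order $m$.

\begin{theorem}[\cite{Bony,Metivier}]
Let $p\in\Gamma^m_\rho$ and $q\in\Gamma^{m'}_\rho$. Then $T_p$ has order $m$, and
\begin{align*}
T_pT_q&\equiv_{m+m'-1}T_{pq},&T_{\bar p}^*&\equiv_{m-1}T_p&&\text{if }\rho=1,\\
T_pT_q&\equiv_{m+m'-2}T_{pq-i\partial_\xi p\cdot\partial_xq},&
T_{\bar p}^*&\equiv_{m-2}T_{p-i\partial_x\cdot\partial_\xi p}&&\text{if }\rho=2.
\end{align*}
The norms of $T_p$ and of the remainders are bounded by a seminorm of $p$, times a
seminorm of $q$ for the compositions. If $p=p(x)$ is smooth, then $p-T_p$ has order
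$-\infty$. For $\sigma,\sigma'>d/2$,
\begin{equation}\label{eq:product}
\|pu-T_pu\|_{H^\sigma}\lesssim\|p\|_{H^\sigma}\|u\|_{H^{\sigma'}} .
\end{equation}
If $\mathcal F$ is smooth, $\mathcal F(0)=0$, $\sigma>d/2+2$, and $u$ is vector
valued with $\|u\|_{H^\sigma}\le1$, then
\begin{equation}\label{eq:bony}
\|\mathcal F(u)-T_{\mathcal F'(u)}u\|_{H^{\sigma+2}}\le C_{\mathcal F}\|u\|_{H^\sigma}.
\end{equation}
\end{theorem}

Let $\op(p)=\frac12(T_p+T_{\bar p}^*)$, so that $\op(p)^*=\op(\bar p)$, and let
$\{p,q\}=\partial_\xi p\cdot\partial_xq-\partial_xp\cdot\partial_\xi q$. For
$\rho=1$ and $\rho=2$ respectively, the theorem gives
\begin{align}
\op(p)&\equiv_{m-1}T_p,&\op(p)\op(q)&\equiv_{m+m'-1}\op(pq),\label{eq:op1}\\
\op(p)&\equiv_{m-2}T_{p-\frac i2\partial_x\cdot\partial_\xi p},&
\op(p)\op(q)&\equiv_{m+m'-2}\op\big(pq+\tfrac1{2i}\{p,q\}\big).\label{eq:op2}
\end{align}
The last formula follows from the one before it and Leibniz's rule for
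$\partial_x\cdot\partial_\xi(pq)$.

\section{Linear Cauchy Problem}\label{app:cauchy}

\begin{proposition}\label{prop:cauchy}
Let $T\le1$, let $r$ be small, $\uU\in\Cls(T,r)$ and $\A=\A(\uU)$. For
$t_0\in[0,T]$, $Z_0\in\HH^\sigma$ and $F\in L^1\HH^\sigma$, the problem
$(\pt+\A)Z=F$, $Z(t_0)=Z_0$ has a unique solution in $L^\infty\HH^\sigma$. It
belongs to $C\HH^\sigma$, and
\begin{equation}\label{eq:energy}
\nL{Z}{\sigma}\lesssim\|Z_0\|_\sigma+\|F\|_{L^1\HH^\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
The mean of $Z$ decouples, and its derivative is the mean of $F$. So we assume
that all means vanish. We first prove \eqref{eq:energy} for a solution in
$C\HH^{\sigma+3/2}$. Let $m=(\lambda\ell)^{(2\sigma-1)/3}\in\Gamma_2^{2\sigma-1}$ and
\[
E=\ip{\op(m\ell)z_1}{z_1}+\ip{\op(m\lambda)z_2}{z_2}.
\]
We have $E\simeq\|Z\|_\sigma^2$, since this holds for $\uU=0$ and the symbols move
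by $O(r)$. In $\mathrm dE/\mathrm dt$, the time derivatives of the symbols
contribute $O(\|Z\|_\sigma^2)$. So does the skew-symmetric operator $\op(iv)$,
which enters through commutators. The source contributes
$O(\|Z\|_\sigma\|F\|_\sigma)$. What remains is
\[
2\big\langle\big(\op(m\ell)\op(\lambda)-\op(\ell)\op(m\lambda)\big)z_2,z_1\big\rangle .
\]
By \eqref{eq:op2} this operator has order $2\sigma$, because
\[
\{m\ell,\lambda\}-\{\ell,m\lambda\}=\{m,\lambda\ell\}=0 .
\]
Hence $|\mathrm dE/\mathrm dt|\lesssim E+E^{1/2}\|F\|_\sigma$, which gives
\eqref{eq:energy}.

The rest is the usual duality argument \cite[Theorem~23.1.2]{Hormander}. By
\eqref{eq:symp}, the transpose of $\pt+\A$ for the pairing $\varpi$ is $-(\pt+\A)$.
So \eqref{eq:energy} at the dual index and the Hahn--Banach theorem give, for
smooth data, a solution in $L^\infty\HH^{\sigma+3}$. By the equation it lies in
$C\HH^{\sigma+3/2}$. General data follow by density and \eqref{eq:energy}.
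Uniqueness follows from \eqref{eq:energy} at the index $\sigma-3$.
\end{proof}

\end{document}
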